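\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\rt}{\mathrm{t}}

\begin{document}

\title{A Short Proof of the Universal Bound for the Spectral Norm
of Large Dilute Wigner Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n\times n$ dilute Wigner matrices $H^{(n,\rho)}$ with
symmetrically distributed elements and about $\rho$ non-zero elements in a
row. Khorunzhiy proved that if the moment of order $12+2\phi$ is finite and
$\rho_n=n^{\frac23(1+\vep)}$ with $\vep>3/(6+\phi)$, then the probability
$\P\{\|H^{(n,\rho_n)}\|\ge 1+xn^{-2/3}\}$ has an asymptotic upper bound
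independent of the law of the elements. We give a short elementary proof of
this theorem and of the underlying estimate for the moments of order
$n^{2/3}$. It yields an explicit and smaller bound, and it holds in the
wider range $\phi\ge0$, $\vep\ge 5/(10+2\phi)$.

The proof uses no classification of walks. We record only the multigraph of
edges that a walk still has to pass, and estimate the change of one function
of its vertex degrees during one step.
\end{abstract}

\section{Introduction}

The method of moments goes back to E.~Wigner \cite{W}, who obtained the
semicircle law by counting closed walks of a fixed length. To locate the
extreme eigenvalues of an $n\times n$ matrix on their natural scale
$n^{-2/3}$, one needs walks whose length is of order $n^{2/3}$. Such walks
intersect themselves many times. They were first brought under control by
Ya.~Sinai and A.~Soshnikov \cite{SS1,SS2,S}, whose method was later completed
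and extended to elements with finitely many moments \cite{R,KV,K12}.

In a dilute matrix, each element is kept with probability $\rho/n$ and is
otherwise replaced by zero. After normalization, the walks that pass an edge
many times get much larger weights than in the Wigner case. O.~Khorunzhiy
\cite{K} showed that the spectral norm nevertheless admits a universal bound
on the scale $n^{-2/3}$ when $\rho$ exceeds $n^{2/3}$ by a suitable power of
$n$. His proof refines the Sinai--Soshnikov classification and occupies most
of a paper of about sixty pages.

Several other approaches reach the same scale. Feldheim and Sodin \cite{FS}
treat non-diluted subgaussian elements by passing to Chebyshev polynomials and
counting diagrams of non-backtracking walks; another encoding of walks is
given in \cite{B}. Brailovskaya and van Handel \cite{BH} compare the moments
with those of a Gaussian ensemble. To get the correct edge in this way, the
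moments of the elements must be dominated by those of a Gaussian variable of
the same variance, and this fails for $\rho=o(n)$. The resolvent method gives
more than an upper bound, namely the Tracy--Widom limit, for sparse matrices
under assumptions on all moments \cite{EKYY,LS} and for Wigner matrices under
an optimal tail condition \cite{LY}. It rests on local laws and on the
comparison of Green functions.

In the present paper we prove the theorems of \cite{K} on the spectral norm
without any of these tools. The core of the proof is a pair of one-step
inequalities (Lemma~\ref{step}). The only outside combinatorial facts we use
are the cycle lemma, the reflection principle and the Stirling formula.

Section 2 contains the statements and a description of the method and its
sources. In Section 3 we bound the moments by a sum over Dyck paths, and in
Section 4 we deduce the theorems. An auxiliary estimate for the height of a
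Dyck path is proved in Section 5. Section 6 discusses two further consequences
of the argument.

\section{Main results}

Let $0<\rho\le n$. We consider the real symmetric matrix $H^{(n,\rho)}$ with
zero diagonal and
\begin{equation}\label{model}
H^{(n,\rho)}_{ij}=a_{ij}\,b_{ij},\qquad 1\le i<j\le n,
\end{equation}
where all the variables $a_{ij}$, $b_{ij}$ are jointly independent. The
variable $b_{ij}$ equals $\rho^{-1/2}$ with probability $\rho/n$ and is zero
otherwise. The $a_{ij}$ are copies of a random variable $a$ whose law is
symmetric and does not depend on $n$. We write $V_p=\E|a|^p$ and assume that
$V_2=1/4$. Let us set
\begin{equation}\label{MP}
\fM(\chi)=\frac1{\sqrt{\pi\chi^3}}+4e^{4\chi^3},\qquad
\fP(x)=\inf_{\chi>0}\ \fM(\chi)\,e^{-2\chi x}.
\end{equation}

\begin{theorem}\label{main}
Suppose that $V_{12+2\phi}<\infty$ for some $\phi\ge0$, and let
$\rho_n=n^{\frac23(1+\vep)}$ with $\frac{5}{10+2\phi}\le\vep\le\frac12$. Then
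\begin{equation}\label{tail}
\limsup_{n\to\infty}\
\P\Big\{\|H^{(n,\rho_n)}\|\ge 1+\frac{x}{n^{2/3}}\Big\}\le\fP(x),
\qquad x>0.
\end{equation}
\end{theorem}

For bounded elements, any rate faster than $n^{2/3}$ is allowed.

\begin{theorem}\label{bounded}
If $|a|\le U$ for a constant $U$ and $\rho_n/n^{2/3}\to\infty$, then
\eqref{tail} holds.
\end{theorem}

\noindent{\it Remarks.}

1. Theorem 2.1 of \cite{K} assumes $\phi>0$ and $\vep>3/(6+\phi)$. It is
contained in Theorem~\ref{main}, because $5/(10+2\phi)\le3/(6+\phi)$. The
restriction $\vep\le1/2$ only says that $\rho_n\le n$. Theorem 2.2 of \cite{K}
is the case of Theorem~\ref{bounded} in which $\rho_n$ is a power of $n$.

2. The choice $\chi=\sqrt{x/6}$ in \eqref{MP} gives
$\fP(x)\le 6\exp\{-x^{3/2}/2\}$ for $x\ge2$.

3. The theorems of this section and their proofs apply without change to
hermitian matrices, where $a$ is complex and has the same law as $-a$.

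\medskip
Both theorems follow from an estimate of high moments. Given $U_n>0$, let
$\hat H^{(n,\rho)}$ be the matrix \eqref{model} with $a_{ij}$ replaced by
$\hat a_{ij}=a_{ij}\mathbf 1_{\{|a_{ij}|\le U_n\}}$.

\begin{theorem}\label{moments}
Suppose that
\begin{equation}\label{cond}
n^{2/3}\,U_n^2/\rho_n\to0 .
\end{equation}
Then for any $\chi>0$ and $s_n=\lfloor\chi n^{2/3}\rfloor$,
\begin{equation}\label{mombound}
\limsup_{n\to\infty}\ \E\Tr\big(\hat H^{(n,\rho_n)}\big)^{2s_n}\le\fM(\chi).
\end{equation}
\end{theorem}

If $\rho_n=n^{\frac23(1+\vep)}$, then \eqref{cond} holds for $U_n=n^\alpha$
with any $\alpha<\vep/3$. This includes the truncation used for Theorem 2.3 of
\cite{K}. The bound given there (see \cite[(4.27)]{K}) is
\[
(\pi\chi^3)^{-1/2}\,e^{4\chi^3}\,\mathrm B(6\chi^{3/2}),\qquad
\mathrm B(y)=\lim_{s\to\infty}\E_s\,e^{y\theta^*/\sqrt s},
\]
where $\theta^*$ is the height of a Dyck path of $2s$ steps and $\E_s$ is the
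uniform average over such paths. Since $\E_s\theta^*\sim\sqrt{\pi s}$
\cite{BKR}, we have $\mathrm B(y)\ge1+\sqrt\pi\,y$. Hence $\fM(\chi)$ is smaller
than the bound of \cite{K} for every $\chi$.

\medskip
Let us describe the method. In \cite{SS1,SS2,S,K}, a walk is assigned a Dyck
path that goes up at the odd passages of each edge and down at the even ones.
The walks with a given Dyck path are then sorted by the types of their
self-intersections. The vertices of large degree need a separate analysis,
which is the hardest part of \cite{K}.

We assign Dyck paths in a different way. At an even passage of an edge, the
walk has two options. It may erase the edge, which is then treated as new at
the next visit, or it may keep the edge for later use and pay for this at once.
The weight of a walk is thus shared between several Dyck paths. For {\it each}
Dyck path, the total weight is then bounded by induction on time.

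The first half of this plan has known sources. The two options are a case of
the expansion of moments over weighted lattice paths \cite{F}, that is, of the
splitting of a Jacobi matrix into its raising and lowering parts. Such
splittings were recently used to bound norms of Gaussian random matrices by
Basu, Kothari and Midha \cite{BKM} and by Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. The closest precedent is the
work of Heidary \cite{H} on sparse subspace embeddings, where a sparse
symmetric variable is represented by a Jacobi matrix with three states. Our
contribution is the function \eqref{Phi}, taken with a parameter that decreases
along the walk. It keeps the loss bounded over $n^{2/3}$ steps.

\section{Even walks and graphs of open edges}

Let $W$ be a real symmetric or hermitian $n\times n$ matrix with zero diagonal.
We assume that its elements $W_{ij}$, $i<j$, are independent and symmetrically
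distributed, and that for some $\delta\ge0$
\begin{equation}\label{hyp}
\E|W_{ij}|^{2l}\le\frac1n\Big(\frac1n+\delta\Big)^{l-1},\qquad l=1,2,\dots
\end{equation}
The trace of $W^{2s}$ is the sum of the products
$W_{i_0i_1}\cdots W_{i_{2s-1}i_{2s}}$ over all closed walks
$I=(i_0,\dots,i_{2s})$ in $\{1,\dots,n\}$, where $i_{2s}=i_0$ and
$i_t\ne i_{t-1}$. By symmetry, such a product has zero mean unless $I$ is
{\it even}, which means that each non-oriented edge $e$ of $I$ is passed an
even number $2l_e$ of times. Therefore
\begin{equation}\label{Z}
\E\Tr W^{2s}\le Z_{2s}(\delta):=
\sum_{I\ \mathrm{even}}\ \prod_{e\in I}\
\frac1n\Big(\frac1n+\delta\Big)^{l_e-1},
\end{equation}
where the product runs over the distinct edges of $I$.

\subsection{States and moves}

Let us fix a vertex $r$, the root. Consider a pair $\sigma=(v,G)$, where $v$ is
a vertex and $G$ is a loopless multigraph on $\{1,\dots,n\}$ in which each edge
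has multiplicity $0$, $1$ or $2$. We call $\sigma$ a {\it state} if all the
numbers
\begin{equation}\label{k}
k_w=k_w(\sigma)=\tfrac12\big(\deg_G w+\mathbf 1_{\{w=r\}}
+\mathbf 1_{\{w=v\}}\big),\qquad 1\le w\le n,
\end{equation}
are integers. The degrees and the number of edges $|G|$ are counted with
multiplicities. One should think of $v$ as the position of the walk and of $G$
as the graph of its open edges. The initial state is $\sigma_0=(r,\emptyset)$.

A {\it move} from $(v,G)$ takes the walk to a vertex $w\ne v$ and changes the
multiplicity of $\{v,w\}$ by one. Its weight $\omega$ is given by the following
table.
\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{\text{up-moves}}&\multicolumn{2}{c}{\text{down-moves}}\\
\text{multiplicity}&0\to1&1\to2&2\to1&1\to0\\ \hline
\text{weight }\omega&1/n&\delta&1&1
\end{array}
\]
The two copies of a double edge are not distinguished, so there is at most one
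up-move and at most one down-move to a given $w$. Three properties follow
directly from \eqref{k}.
\begin{itemize}
\item[(a)] An up-move from $v$ to $w$ increases $k_w$ by one. A down-move from
$v$ decreases $k_v$ by one. In both cases the other numbers \eqref{k} do not
change. In particular, a move takes a state to a state.
\item[(b)] $\sum_w k_w=|G|+1$.
\item[(c)] We have $k_v\ge1$, and $v$ has at most $2k_v-1$ neighbours in $G$.
Each such neighbour $w$ has $k_w\ge1$.
\end{itemize}
A {\it history} is a sequence of $2s$ moves that leads from $\sigma_0$ to
$\sigma_0$. Its weight is the product of the weights of its moves.

\begin{lemma}\label{hist}
The sum $Z_{2s}(\delta)$ equals the total weight of all histories, summed over
the $n$ roots.
\end{lemma}

\begin{proof}
The positions in a history form a closed walk. This walk is even, because each
multiplicity returns to zero. Conversely, let us fix an even walk. A history
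over it is obtained by choosing, separately for each edge, the successive
values of its multiplicity. For an edge passed $2l$ times these values are
\[
0,\,1,\,m_1,\,1,\,m_2,\,\dots,\,m_{l-1},\,1,\,0,\qquad m_j\in\{0,2\}.
\]
The first and the last passages together have weight $1/n$. The two passages
$1\to m_j\to1$ have weight $1/n$ if $m_j=0$ and weight $\delta$ if $m_j=2$. The
sum over $m_1,\dots,m_{l-1}$ is $\frac1n(\frac1n+\delta)^{l-1}$, as in
\eqref{Z}.
\end{proof}

\subsection{Estimate of one step}

Given a state $\sigma$ and a number $K\ge1$, we put
\begin{equation}\label{Phi}
\Phi_K(\sigma)=K^{X(\sigma)}\prod_{w=1}^n(2k_w-1)!!\,,\qquad
X(\sigma)=\sum_{w=1}^n\max\{k_w-1,0\},
\end{equation}
where $(-1)!!=1$. The product counts the ways to pair the half-edges at every
vertex, with one extra half-edge at $r$ and one at $v$, as in the classical
enumeration of Euler tours. It pays in advance for the choices made at the
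down-moves. The factor $K^X$ is a reserve that pays for doubling edges near
vertices of large degree. Clearly, $\Phi_K$ is non-decreasing in $K$ and
$\Phi_K(\sigma_0)=1$.

\begin{lemma}\label{step}
For any state $\sigma=(v,G)$ and any $K\ge1$, the sums over the down-moves and
over the up-moves $\sigma\to\sigma'$ satisfy
\begin{align}
\sum_{\mathrm{down}}\omega(\sigma,\sigma')\,\Phi_K(\sigma')
&\le\Phi_K(\sigma),\label{down}\\
\sum_{\mathrm{up}}\omega(\sigma,\sigma')\,\Phi_K(\sigma')
&\le\Big(1+(3K-1)\frac{|G|+1}{n}+3K\delta\Big)\,
\Phi_{K(1+6K\delta)}(\sigma).\label{up}
\end{align}
\end{lemma}

\begin{proof}
By (c), there are at most $2k_v-1$ down-moves. By (a), each of them divides the
product in \eqref{Phi} by $2k_v-1$ and does not increase $X$. This proves
\eqref{down}.

By (a), an up-move to $w$ multiplies $\Phi_K$ by
\[
q_w=\begin{cases}1,&\text{if }k_w=0,\\
K(2k_w+1),&\text{if }k_w\ge1.\end{cases}
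\]
In both cases $q_w\le1+(3K-1)k_w$. For the moves $0\to1$, property (b) gives
\begin{equation}\label{new}
\frac1n\sum_{w=1}^n q_w\le1+(3K-1)\frac{|G|+1}{n}.
\end{equation}
A move $1\to2$ leads to the set $N$ of neighbours of $v$ in $G$. By (c), we
have $|N|\le1+2(k_v-1)$, and $q_w\le3Kk_w$ for $w\in N$. Since $v\notin N$,
\begin{equation}\label{old}
\delta\sum_{w\in N}q_w\le3K\delta\Big(|N|+\sum_{w\in N}(k_w-1)\Big)
\le3K\delta\,(1+2X),\qquad X=X(\sigma).
\end{equation}
Let $c\ge1$ be the factor in parentheses in \eqref{up}. The right-hand sides of
\eqref{new} and \eqref{old} add up to $c+6K\delta X\le c\,(1+6K\delta)^X$. It
remains to note that
$(1+6K\delta)^X\Phi_K(\sigma)=\Phi_{K(1+6K\delta)}(\sigma)$.
\end{proof}

\subsection{Sum over Dyck paths}

A Dyck path of $2s$ steps is a sequence $\theta(0),\dots,\theta(2s)$ of
non-negative integers with increments $\pm1$ and $\theta(0)=\theta(2s)=0$. Its
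height is $\theta^*=\max_t\theta(t)$. The number of these paths is the Catalan
number $\rt_s=\frac{(2s)!}{s!\,(s+1)!}$, and $\E_s$ denotes the uniform average
over them.

\begin{lemma}\label{key}
Let $6\delta s<1$ and $K=(1-6\delta s)^{-1}$. Then
\begin{equation}\label{keybound}
Z_{2s}(\delta)\le n\,\rt_s\,e^{3K\delta s}\
\E_s\exp\Big\{(3K-1)\,\frac{s\,\theta^*}{n}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Along any history, the numbers $|G|$ form a Dyck path. Let us fix this path
$\theta$ and the root $r$. For $0\le j\le s$ put $K_j=(1-6\delta j)^{-1}$. Then
$1\le K_j\le K$ and, for $j<s$,
\begin{equation}\label{Kj}
K_{j+1}=K_j(1+6K_{j+1}\delta)\ge K_j(1+6K_j\delta).
\end{equation}
Let $j(t)$ be the number of up-steps among the last $2s-t$ steps of $\theta$.
Let $Y_t(\sigma)$ be the total weight of the sequences of $t$ moves from
$\sigma_0$ to $\sigma$ along which $|G|$ follows $\theta$. We set
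\[
F_t=\sum_\sigma Y_t(\sigma)\,\Phi_{K_{j(t)}}(\sigma).
\]
Then $F_0=1$. The only state without edges is $\sigma_0$, so $F_{2s}$ is the
total weight of the histories with the given $r$ and $\theta$.

If the step $t+1$ of $\theta$ goes down, then $j(t)=j(t+1)$ and \eqref{down}
gives $F_{t+1}\le F_t$. If it goes up, then $j(t)=j(t+1)+1$, and the states at
time $t$ have $|G|+1=\theta(t+1)\le\theta^*$. Using \eqref{up} with the
parameter $K_{j(t+1)}$ and then \eqref{Kj}, we get
\[
F_{t+1}\le\exp\Big\{(3K-1)\frac{\theta^*}{n}+3K\delta\Big\}\,F_t .
\]
There are $s$ up-steps, so $F_{2s}\le\exp\{(3K-1)s\theta^*/n+3K\delta s\}$.
Summing over $r$ and $\theta$ and using Lemma~\ref{hist}, we obtain
\eqref{keybound}.
\end{proof}

The exponential moments of $\theta^*/\sqrt s$ are known to be bounded in $s$
\cite{KM,G}. We use the following explicit form of this fact, which is proved
in Section 5.

\begin{lemma}\label{height}
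For any $s\ge1$ and $\lambda\ge0$,
\[
\E_s\,e^{\lambda\theta^*}\le
e^{\lambda}\Big(1+2\lambda\sqrt{\pi(s+1)}\ e^{\lambda^2(s+1)}\Big).
\]
\end{lemma}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{moments}}

Let $W=2\hat H^{(n,\rho_n)}$ and $\delta_n=4U_n^2/\rho_n$. The elements of $W$
are symmetrically distributed, $\E|W_{ij}|^2\le1/n$ and
$|W_{ij}|^2\le\delta_n$. Hence \eqref{hyp} holds with $\delta=\delta_n$.

By \eqref{cond}, $\delta_ns_n\to0$. Thus Lemma~\ref{key} applies for large $n$,
with $K\to1$, and together with \eqref{Z} it gives
\[
\E\Tr\big(\hat H^{(n,\rho_n)}\big)^{2s_n}\le
(1+o(1))\,\frac{n\,\rt_{s_n}}{4^{s_n}}\ \E_{s_n}e^{\lambda_n\theta^*},
\qquad \lambda_n=(2+o(1))\frac{s_n}{n}.
\]
Here $\lambda_n\to0$ and $\lambda_n^2(s_n+1)\to4\chi^3$. By the Stirling
formula, $n\,\rt_{s_n}4^{-s_n}\to(\pi\chi^3)^{-1/2}$. Lemma~\ref{height} now
bounds the left-hand side of \eqref{mombound} by
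\[
\frac{1}{\sqrt{\pi\chi^3}}\Big(1+4\sqrt{\pi\chi^3}\,e^{4\chi^3}\Big)
=\fM(\chi).
\]
This proves Theorem~\ref{moments}. \hfill$\Box$

\subsection{Proof of Theorem \ref{main} and Theorem \ref{bounded}}

We write $H=H^{(n,\rho_n)}$ and $\hat H=\hat H^{(n,\rho_n)}$. These matrices
differ only if $b_{ij}\ne0$ and $|a_{ij}|>U_n$ for some $i<j$. Since
$\|\hat H\|^{2s}\le\Tr\hat H^{2s}$, the Markov inequality gives
\begin{equation}\label{markov}
\P\big\{\|H\|\ge1+xn^{-2/3}\big\}\le
\frac{\E\Tr\hat H^{2s_n}}{(1+xn^{-2/3})^{2s_n}}+n\rho_n\,\P\{|a|>U_n\}.
\end{equation}
Under condition \eqref{cond}, the upper limit of the first term on the right is
at most $\fM(\chi)e^{-2\chi x}$, and $\chi>0$ is arbitrary. So it suffices to
find $U_n$ that satisfies \eqref{cond} and makes the second term tend to zero.
For Theorem~\ref{bounded} we take $U_n=U$.

For Theorem~\ref{main}, put $p=12+2\phi$ and $T_n=n^{\vep/3}$. Then
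\eqref{cond} means that $U_n=o(T_n)$, and the assumption $\vep\ge5/(p-2)$ means
that $n\rho_n\le T_n^p$. Since $V_p<\infty$, the numbers
$\gamma_n=\E\big(|a|^p\mathbf 1_{\{|a|>\sqrt{T_n}\}}\big)$ tend to zero. We take
\begin{equation}\label{Un}
U_n=\max\big\{\sqrt{T_n},\ \gamma_n^{1/(2p)}\,T_n\big\}=o(T_n).
\end{equation}
Then
\[
n\rho_n\,\P\{|a|>U_n\}\le T_n^p\,U_n^{-p}\,\gamma_n\le\sqrt{\gamma_n}\to0 .
\]
Both theorems follow. \hfill$\Box$

\section{An auxiliary statement}

\begin{proof}[Proof of Lemma~\ref{height}]
We use the standard passage from Dyck paths to bridges (cf.\ \cite{KM}). Let
$S_0=0,S_1,\dots,S_{2s+1}=-1$ be a uniformly chosen path with $s$ steps $+1$ and
$s+1$ steps $-1$. The cycle lemma \cite{DM} says that exactly one of the $2s+1$
cyclic shifts of its steps is a Dyck path $\theta$ followed by a step $-1$. This
shift starts at the first instant $\tau$ at which $S$ is minimal. Every Dyck
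path arises from $2s+1$ paths $S$, so $\theta$ is uniformly distributed.

Each value of $\theta$ has the form $S_t-S_\tau$ or $S_t-1-S_\tau$. Hence
\[
\theta^*\le M+M'+1,\qquad M=\max_tS_t,\quad M'=-1-\min_tS_t .
\]
The reversed path $t\mapsto-1-S_{2s+1-t}$ has the same law as $S$, so $M'$ has
the same law as $M$. The Cauchy--Schwarz inequality gives
$\E_se^{\lambda\theta^*}\le e^\lambda\,\E e^{2\lambda M}$.

We have $0\le M\le s$. For integers $1\le u\le s$, the reflection principle and
the inequality $\frac{1-z}{1+z}\le e^{-2z}$, $0\le z\le1$, give
\[
\P\{M\ge u\}=\binom{2s+1}{s+1+u}\Big/\binom{2s+1}{s+1}
=\prod_{j=1}^u\frac{s+1-j}{s+1+j}\le e^{-u^2/(s+1)} .
\]
Thus $\P\{M>y\}\le e^{-y^2/(s+1)}$ for all real $y\ge0$, and
\[
\E e^{2\lambda M}\le1+2\lambda\int_{-\infty}^{\infty}
e^{2\lambda y-y^2/(s+1)}\,dy
=1+2\lambda\sqrt{\pi(s+1)}\ e^{\lambda^2(s+1)} .\qedhere
\]
\end{proof}

\section{Discussion}

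The dilution and the higher moments of the elements enter \eqref{keybound} only
through the product $\delta s$. This product has to be less than $1/6$, but it
need not tend to zero. We point out two consequences.

\medskip
The first one concerns the rate $\rho_n=\zeta n^{2/3}$, which is conjectured in
\cite{K} to be critical. Let $|a|\le U$ and $\chi=\zeta/(48U^2)$. Then
$6\delta_ns_n\to1/2$, and Lemmas~\ref{key} and~\ref{height} show that
$\E\Tr(H^{(n,\rho_n)})^{2s_n}$ stays bounded. By \eqref{markov},
\[
\limsup_{n\to\infty}\ \P\big\{\|H^{(n,\rho_n)}\|\ge1+xn^{-2/3}\big\}
\le C(\zeta,U)\,\exp\Big\{-\frac{\zeta x}{24U^2}\Big\}.
\]
So a tail bound on the scale $n^{-2/3}$ persists at this rate, with constants
that now depend on the ensemble. It complements the estimate from below of
\cite[Theorem 7.1]{K}, a separate result that we neither use nor reprove.

\medskip
The second one is that in the real symmetric case the asymptotics of the
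moments are themselves universal (cf.\ \cite[(4.32)]{K}). Let $A^{(n)}$ be the
matrix \eqref{model} with $\rho=n$ and $a=\pm1/2$, so that
$\E\Tr(A^{(n)})^{2s}=4^{-s}Z_{2s}(0)$. For $12s\delta_n\le1$ we have
\[
\big(4\,\E\hat a_{12}^2\big)^s\,Z_{2s}(0)\ \le\ \E\Tr(2\hat H)^{2s}\ \le\
Z_{2s}(0)+12s\delta_n\,Z_{2s}\Big(\frac1{12s}\Big).
\]
The left inequality follows from $\E W_{ij}^{2l}\ge(\E W_{ij}^2)^l$. The right
one follows from \eqref{Z}, because $Z_{2s}$ is a polynomial in $\delta$ with
non-negative coefficients.

Let $s=s_n$. The numbers $4^{-s}Z_{2s}(1/(12s))$ are bounded by
Lemmas~\ref{key} and~\ref{height}, and $s\delta_n\to0$. In the setting of
Theorem~\ref{main}, the choice \eqref{Un} gives
$1-4\,\E\hat a_{12}^2\le4V_pU_n^{2-p}=O(n^{-5/6})=o(1/s)$. In the setting of
Theorem~\ref{bounded} this difference is zero. In both cases
\[
\E\Tr\big(\hat H^{(n,\rho_n)}\big)^{2s_n}-\E\Tr\big(A^{(n)}\big)^{2s_n}
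\longrightarrow0,\qquad n\to\infty .
\]

\end{document}
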